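# Sharp multidimensional stability of ZND detonations in the small-heat-release and high-overdrive limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zumbrun proved that ZND detonations of an ideal gas are spectrally stable to one-dimensional perturbations in the limits of small heat release and of high overdrive. We determine their stability in both limits with respect to multidimensional perturbations of all frequencies. Each limit has an explicit threshold: a critical activation energy in the first, and a critical heat release in the second. We prove stability below each threshold and instability above it. At high frequency, two energy identities replace turning-point analysis.

## 1. Introduction

### 1.1. The problem

In two or more space dimensions, consider the reactive Euler equations

$$
\dot v=v\operatorname{div}\mathbf u,\qquad \dot{\mathbf u}+v\nabla p=0,\qquad \dot p+\gamma p\operatorname{div}\mathbf u=\frac{(\gamma-1)qkz}{v},\qquad \dot z=-kz. \tag{1.1}
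$$

The dot is the material derivative, $v$ is specific volume, $z$ is reactant fraction, and $\gamma>1$ is fixed. The temperature is $T=pv$. The rate $k$ is proportional to $e^{-\mathcal E/T}$ behind the leading shock and, as usual, vanishes ahead of it.

Up to scaling, a planar ZND detonation is determined by three parameters:

- its Mach number $M>1$;
- the heat release $Q=q/T_{\rm up}$, where $T_{\rm up}$ is the upstream temperature;
- the reduced activation energy $\theta=\mathcal E/T_0\ge0$, where $T_0$ is the temperature just behind the shock.

Erpenbeck's *high-overdrive limit* is $M\to\infty$ with $Q$ and $E=\mathcal E/T_{\rm up}$ fixed. In this limit $\theta\to0$.

Normal modes $e^{\lambda t+i\eta\cdot x_\perp}$ correspond to zeros of Erpenbeck's stability function, or Evans–Lopatinski determinant, $D(\lambda,\eta)$, recalled in §2. We call the wave **stable** if $D(\lambda,\eta)\ne0$ for all $\operatorname{Re}\lambda\ge0$ and all real $\eta$ with $(\lambda,\eta)\neq(0,0)$. We call it **unstable** if $D$ has a zero with $\operatorname{Re}\lambda>0$.

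### 1.2. Previous results

Zumbrun [Z1] proved stability for $\eta=0$, both for small heat release and in the high-overdrive limit. This confirmed computations of Erpenbeck [E2].

The rigorous multidimensional results concern restricted frequency ranges; see the survey [Z2]. Jenssen, Lyng and Williams [JLW] treated low frequencies. Lafitte, Williams and Zumbrun, completing work of Erpenbeck [E3], treated a fixed profile as $|\eta|\to\infty$. With $c$ the sound speed and $u$ the flow speed relative to the shock, they proved:

- a sufficient condition for instability, applicable when $c^2-u^2$ increases along the profile ("type I") [LWZ1];
- stability above a profile-dependent wavenumber when $c^2-u^2$ decreases ("type D") [LWZ2].

These results do not give stability in either limit, because $c^2-u^2$ becomes constant there and no wavenumber cutoff uniform in the limit is provided. At high overdrive there is a second difficulty: the limiting inert shock is itself only neutrally stable.

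Formal dispersion relations and instability thresholds for weak heat release were obtained by Clavin, He and Williams [CHW], Short and Stewart [SS], and Daou and Clavin [DC]. The relation in [SS] predicts stability at every finite overdrive.

### 1.3. Results

Define

$$
\theta_c(\gamma,M)=1+\frac{(2M^2-1)\big((2-\gamma)M^2-3\big)}{(\gamma-1)(M^2-1)} .
$$

**Theorem A (small heat release).** *Fix $M>1$ and $\theta\ge0$.*

*(a) If $(2-\gamma)M^2<3$ or $\theta<\theta_c$, the detonation is stable for all sufficiently small $Q>0$. The bound on $Q$ is locally uniform in $(M,\theta)$.*

*(b) If $(2-\gamma)M^2>3$ and $\theta>\theta_c$, it is unstable for all sufficiently small $Q>0$. There is a mode with $|\eta|\asymp Q^{-1/2}$ and $\operatorname{Re}\lambda\asymp Q$.*

**Theorem B (high overdrive).** *Let*

$$
Q_c(\gamma)=\frac{8\gamma^2}{(\gamma+1)(3\gamma-1-\gamma^2)^2}\quad\text{if }\gamma<\frac{3+\sqrt5}{2},\qquad Q_c(\gamma)=\infty\quad\text{otherwise}.
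$$

*Fix $Q>0$ and $E\ge0$. For all sufficiently large $M$, the detonation is stable if $Q<Q_c(\gamma)$ and unstable if $Q>Q_c(\gamma)$.*

For example, $Q_c(1.2)\approx3.89$ and $Q_c(1.4)\approx4.25$.

For $\gamma<2$ we can also let the activation energy grow like $M^2$. Given $\theta_*\ge0$, put $d=(\gamma-1)(2-\gamma)$, $\Theta=(\gamma-1)\theta_*$, and

$$
G(\Lambda)=(d+\gamma\Theta)\frac{\Lambda}{1+\Lambda}-(1+\Theta)\frac{\Lambda^2}{(1+\Lambda)^2}-d\Lambda ,
$$

$$
\Gamma=\sup\{\operatorname{Re}G(i\ell):\ \ell\ge0,\ \operatorname{Im}G(i\ell)\le0\}.
$$

**Theorem C.** *Suppose $\theta_*=0$ or $\gamma<2$, and fix $Q>0$. For $M$ sufficiently large and $\theta$ sufficiently close to $\theta_*$, the detonation is stable if $(\gamma+1)Q\,\Gamma<\gamma^2$ and unstable if $(\gamma+1)Q\,\Gamma>\gamma^2$.*

Theorem B is the case $\theta_*=0$.

**What is new.** Theorems A and B extend both conclusions of [Z1] to all transverse wavenumbers and identify where those extensions fail. To my knowledge, they give the first proof that a ZND detonation with positive heat release is stable at all multidimensional frequencies.

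The short-wave instability mechanism behind Theorem A(b) is Erpenbeck's [E3, LWZ1]. Here we find its exact threshold as $Q\to0$, locate a mode at $|\eta|\asymp Q^{-1/2}$, and exclude every instability below the threshold. In particular, the finite-overdrive prediction of [SS] does not hold uniformly in the wavenumber. Lemma 5 is a rigorous dispersion relation of the kind derived formally in [CHW, SS]; the idea of expanding about the neutral mode of the strong shock comes from those works.

All statements are spectral. The threshold cases themselves are not decided.

## 2. The stability function

### 2.1. The profile

Let $\varepsilon=M^{-2}$. Put the shock at $x=0$, and choose units in which $v=u=z=1$ and $p=\varepsilon/\gamma$ for $x<0$, and $k=1$ at $x=0+$. For $x>0$,

$$
v=u,\qquad p+u=1+\varepsilon/\gamma,\qquad \frac{\gamma pu}{\gamma-1}+\frac{u^2}2+qz=\text{const}.
$$

We use the coordinate $\xi=\int_0^x dx/u$, and a prime denotes $d/d\xi$. Subscripts $0$ and $\infty$ denote values at $\xi=0+$ and $\xi=\infty$. Set

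$$
m=\frac{u}{\gamma p},\qquad h=\frac{u'}u,\qquad \vartheta=\frac{\mathcal E}{T},\qquad \kappa=|\eta|u .
$$

Then $z'=-kz$, $\ m'=hm(1+\gamma m)$, $\ \kappa'=h\kappa$, and $h=(\gamma-1)qkz/(u(\gamma p-u))$. The jump conditions give

$$
u_0=\frac{\gamma-1+2\varepsilon}{\gamma+1},\qquad \frac{m_0}{1-m_0}=\frac{u_0}{1-\varepsilon},\qquad \delta:=h_0=\frac{(\gamma-1)\,\varepsilon Q}{\gamma u_0(1-\varepsilon)} . \tag{2.1}
$$

In both limits $\delta\to0$.

From now on $\varepsilon$ lies in a compact subset of $[0,1)$, $\theta$ is bounded, and $\delta\ge0$ is small. Constants are uniform in these parameters. By the implicit function theorem, $u,m,k,\vartheta$ are smooth functions of $\delta(1-z)$. Hence each has derivative $O(\delta z)$ and differs from its limit by $O(\delta z)$. Also

$$
h=\delta z(1+O(\delta)),\qquad z\le e^{-3\xi/4},\qquad z=e^{-\xi}+O(\delta e^{-3\xi/4}). \tag{2.2}
$$

### 2.2. Linearization

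Write the perturbations of normal velocity, pressure, specific volume and reactant fraction as $ua$, $uP$, $un$ and $zY$. Let $W$ be the divergence of the transverse velocity perturbation. The remaining transverse velocity components solve homogeneous transport equations with zero data, so they vanish. The relative temperature perturbation is $\tau=\gamma mP+n$.

The volume, normal momentum and pressure equations linearize to

$$
\begin{aligned}
&n'+\lambda n=a'+W,\\
&a'+\lambda a+P'+h(2a+P-n)=0,\\
&m(P'+\lambda P)+a'+W+h[(\gamma+1)mP+(1-m)a]=(1-m)h(Y+\vartheta\tau-n).
\end{aligned}
$$

Introduce $A=a+mP$, $B=a+P$, $S=n+mP$, so that $\tau=(\gamma-1)mP+S$, and set

$$
f_1=A+B-S,\qquad f_2=(1-m)\big(Y+(\vartheta-1)\tau-a\big).
$$

Including the transverse momentum and reactant equations, we obtain for $X=(A,B,W,S,Y)$ the system

$$
\begin{gathered}
A'=-\lambda mP-W+hf_2,\qquad B'=-\lambda a-hf_1,\qquad W'=-\lambda W+\kappa^2P,\\
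S'=-\lambda S+hf_2,\qquad Y'=-\lambda Y+k(a-\vartheta\tau).
\end{gathered}\tag{2.3}
$$

The upstream flow is supersonic and is not perturbed. If the front is $x=\psi$, then to first order the relative inflow speed is $w=1-\partial_t\psi$. The state behind the front has

$$
v=\frac{\gamma-1+2\varepsilon/w^2}{\gamma+1},\qquad p=\frac\varepsilon\gamma+\frac{2(w^2-\varepsilon)}{\gamma+1},\qquad u=\partial_t\psi+wv,\qquad z=1,
$$

and the tangential velocity is continuous. Linearize these relations and subtract $\psi$ times the $x$-derivative of the profile. With the amplitude of $\psi$ normalized to $(\gamma+1)u_0/2$, and $\delta_1=(\gamma+1)\delta/2$, this gives

$$
\begin{gathered}
a_0=(1+\varepsilon)\lambda-\delta_1,\qquad P_0=-2\lambda+\delta_1,\qquad n_0=2\varepsilon\lambda-\delta_1,\\
W_0=-\frac{1-m_0}{m_0}\kappa_0^2,\qquad Y_0=\frac{\gamma+1}2 .
\end{gathered}\tag{2.4}
$$

### 2.3. Definition of $D$

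Write (2.3) as $X'=(\mathbb A+\mathbb B(\xi))X$, with $\mathbb A$ constant and $\mathbb B=O(\delta z)$ for bounded frequencies. Let

$$
s=\sqrt{m_\infty\lambda^2+(1-m_\infty)\kappa_\infty^2},\qquad \rho=|\lambda|+|\eta|\asymp|\lambda|+|s| .
$$

We take $\operatorname{Re}s>0$ for $\operatorname{Re}\lambda>0$ and extend by continuity. Then $s$ and $\lambda$ lie in the same closed quadrant.

The eigenvalues of $\mathbb A$ are

$$
\nu=\frac{m_\infty\lambda+s}{1-m_\infty},\qquad \frac{m_\infty\lambda-s}{1-m_\infty},\qquad -\lambda\ \ (\text{three times}).
$$

For $\operatorname{Re}\lambda>0$, the first has positive real part and the others have negative real part, since $\operatorname{Re}s\ge\sqrt{m_\infty}\operatorname{Re}\lambda$. A left eigenvector for $\nu$ is $LX=\lambda a-sP-W$, with coefficients evaluated at $\xi=\infty$.

For the solution of (2.3)–(2.4), define

$$
D(\lambda,\eta)=\lim_{\xi\to\infty}e^{-\nu\xi}LX(\xi)=LX(0)+\int_0^\infty e^{-\nu\xi}L\,\mathbb B X\,d\xi. \tag{2.5}
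$$

Gronwall's inequality gives $|e^{-\nu\xi}X|\le Ce^{\xi/4}$, locally uniformly in frequency. Thus $D$ is jointly continuous in the frequency and the parameters, and is analytic in $\operatorname{Re}\lambda>0$. Also $D(\bar\lambda,\eta)=\overline{D(\lambda,\eta)}$.

We use the conjugation lemma ([MZ]; [Z1, Lemma 4.1]) at fixed frequency: since $\mathbb B=O(e^{-3\xi/4})$, every solution has the form

$$
X(\xi)=\big(\mathrm{Id}+O(e^{-\xi/2})\big)e^{\xi\mathbb A}X_* . \tag{2.6}
$$

Hence $D=LX_*$. For $\operatorname{Re}\lambda>0$, the perturbation therefore decays if $D=0$ and grows exponentially otherwise. The number $D$ is the pairing of the data (2.4) with the adjoint solution asymptotic to $e^{-\nu\xi}L$. It is thus the stability function of [E1, JLW], up to a factor that does not vanish for $(\lambda,\eta)\ne0$.

For $\delta=0$, $D$ equals

$$
D^{\rm sh}:=\varepsilon\lambda^2+2\lambda s+s^2/m_0 .
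$$

We use this notation for $\delta>0$ as well. Since $\operatorname{Re}(s\bar\lambda)\ge0$, we have $\operatorname{Re}\big(D^{\rm sh}/(\lambda s)\big)\ge2$ when $\lambda s\neq0$. When $|s|\gg|\lambda|$, the last term of $D^{\rm sh}$ dominates. Therefore

$$
|D^{\rm sh}|\ge c\,|s|\,\rho . \tag{2.7}
$$

## 3. Reduction to glancing frequencies

Frequencies with $s=0$ are called *glancing*. We show that stability can be lost only near them.

**Lemma 1.** *For $\operatorname{Re}\lambda\ge0$ and $\rho\le R$, we have $|D-D^{\rm sh}|\le C_R\,\delta\rho^2$.*

*Proof.* Formula (2.5) gives $D-D^{\rm sh}=O(\delta)$, so only small $\rho$ needs attention.

Fix $(\lambda,\eta,s)$ with $\rho=1$. Replace it by $(r\lambda,r\eta,rs)$, where $r$ is complex and $|r|\le r_0$, and put $W=r\widetilde W$. The system and the data are polynomial in $r$, and the eigenvalues of the limiting matrix are $O(r_0)$. For a small fixed $r_0$, formula (2.5) therefore shows that

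$$
D/r=\lim_{\xi\to\infty} e^{-r\nu\xi}(\lambda a-sP-\widetilde W)
$$

is analytic in $r$, and that $(D-D^{\rm sh})/r=O(\delta)$.

At $r=0$ we have $\widetilde W=0$, and the solution is a multiple of the $x$-derivative of the profile. Its components $a,P$ tend to zero. So $(D-D^{\rm sh})/r$ vanishes at $r=0$, and the Schwarz lemma gives the claim. ∎

**Lemma 2.** *Given $c>0$, there is $\delta_c>0$ such that $D\ne0$ whenever $\delta\le\delta_c$, $\operatorname{Re}\lambda\ge0$, and*

$$
\rho\ge1,\qquad |s|\ge c\rho,\qquad |\kappa_\infty^2-\lambda^2|\ge c\rho^2 .
$$

*Proof.* Define $\tilde s(\xi)$ like $s$, using $m(\xi)$ and $\kappa(\xi)$. The vector $U=(A,B,W/\rho,S)$ satisfies

$$
U'=\mathbb M(\xi)U+O(h)(|U|+|Y|),\qquad \mathbb M=O(\rho),\quad \mathbb M'=O(\rho h).
$$

In $\mathbb M$ the component $S$ decouples, with eigenvalue $-\lambda$. The remaining block has eigenvalues $-\lambda$ and $\nu_\pm=(m\lambda\pm\tilde s)/(1-m)$. These are separated by distances comparable to $\rho$, because

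$$
\nu_+-\nu_-=\frac{2\tilde s}{1-m},\qquad(\nu_++\lambda)(\nu_-+\lambda)=\frac{\lambda^2-\kappa^2}{1-m}.
$$

So $\mathbb M$ is diagonalized by a bounded matrix with bounded inverse and derivative $O(h)$. We may take $U_+=(\lambda a-\tilde sP-W)/\rho$ as the coordinate belonging to $\nu_+$.

At each $\xi$, the eigenvalue $\nu_+$ has the largest real part. After multiplying $U$ and $Y$ by $\exp(-\int_0^\xi\nu_+)$, we obtain

$$
|U(\xi)|\le C\rho+C\int_0^\xi h(|U|+|Y|),\qquad |Y(\xi)|\le C+C\int_0^\xi|U| .
$$

It follows that $|U|\le C\rho$ and $|Y|\le C\rho(1+\xi)$. Consequently

$$
U_+(\infty)=U_+(0)+O(\delta\rho)=D^{\rm sh}/\rho+O(\delta\rho).
$$

This is nonzero by (2.7). Since $\nu_+-\nu$ is integrable, $D$ is a nonzero multiple of $U_+(\infty)$. ∎

For $\eta=0$, these two lemmas recover the theorem of [Z1].

**Lemma 3.** *Consider a sequence of detonations that are not stable, with $\varepsilon>0$ and $\delta\to0$. Discard finitely many terms. In each remaining term one can decrease $\delta$, keeping it positive and keeping $\varepsilon,\theta$ fixed, so that $D(\lambda,\eta)=0$ for some $\lambda\in i(0,\infty)$ and $\eta\neq0$. Along the new sequence,*

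$$
\zeta:=s/\lambda\to0,\qquad \zeta\in[0,\infty)\cup-i[0,\infty),\qquad \rho\asymp|\lambda| . \tag{3.1}
$$

*Proof.* By Lemmas 1 and 2 and (2.7), there is $C_1$ such that, for small $\delta$, $D$ has no zeros with $|\lambda|>C_1|\eta|$. In particular, the offending zero has $\eta\ne0$.

Fix this $\eta$ and decrease $\delta$ to $0$. At $\delta=0$ there are no zeros in $\operatorname{Re}\lambda\ge0$, by (2.7) and because $D^{\rm sh}=\varepsilon\lambda^2\neq0$ when $s=0$. By the argument principle, there is an imaginary zero at some positive value of $\delta$ no larger than the original one.

For imaginary $\lambda$ we have $|\kappa_\infty^2-\lambda^2|\asymp\rho^2$. Lemmas 1 and 2 and (2.7) then force $s/\rho\to0$. By conjugation we may take $\operatorname{Im}\lambda>0$. Finally, $s^2$ is real and $s$ lies in the closed first quadrant, which gives (3.1). ∎

## 4. A normal form near glancing

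Let $\lambda\ne0$, and let $\zeta=s/\lambda$ be small. Define

$$
\Lambda=\frac{\lambda}{1-m},\qquad N=m+(1-m)\frac{\kappa^2}{\lambda^2},
$$

so that $N_\infty=\zeta^2$. Change variables to

$$
b=\frac{\lambda(W-\lambda B)}{\kappa^2-\lambda^2},\qquad \omega=B-b,\qquad \chi=A-\omega .
$$

The pair $(b,\chi)$ describes sound waves, and $\omega$ describes vorticity. We have

$$
P=\frac{b-\chi}{1-m},\qquad a=\omega+\frac{\chi-mb}{1-m},\qquad W=\lambda\omega+\frac{\kappa^2}{\lambda}b. \tag{4.1}
$$

Differentiating the definition of $b$ and using (2.3) gives $b'=\lambda(P-b)+h(f_3-f_1)$, where

$$
f_3=\frac{\kappa^2(f_1-2b)}{\kappa^2-\lambda^2}=\frac{m-N}{1-N}\,(\chi-b+2\omega-S).
$$

Now multiply all unknowns by

$$
-\frac{1-N_0}{(1-m_0)\lambda}\exp\Big(-\int_0^\xi m\Lambda\Big),
$$

keeping their names. With $F=f_2+f_3$, system (2.3) becomes exactly

$$
\begin{gathered}
b'=-\Lambda\chi+h(f_3-f_1),\qquad \chi'=-\Lambda Nb+hF,\\
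\omega'=-\Lambda\omega-hf_3,\qquad S'=-\Lambda S+hf_2,\qquad Y'=-\Lambda Y+k(a-\vartheta\tau).
\end{gathered}\tag{4.2}
$$

Here $f_1,f_2,f_3,a,\tau$ are linear forms in $V=(b,\chi,\omega,S,Y)$ with bounded coefficients. The data (2.4) give

$$
b_0=2-\varepsilon-\frac{N_0}{m_0},\qquad \chi_0=-\varepsilon-\Big(\frac1{m_0}-2\Big)N_0+(1-N_0)\frac{\delta_1}{\lambda}. \tag{4.3}
$$

The whole vector $V(0)$ is bounded when $|\lambda|$ is bounded below.

Two constants govern the problem:

$$
\alpha=m_0\frac{1-(\gamma+2)m_0}{1-m_0}=m_0\frac{2-\gamma-3\varepsilon}{1-\varepsilon},\qquad g=m_0(\gamma-1)(\theta-1). \tag{4.4}
$$

The first measures refraction. Differentiation gives

$$
N'=h\Big[\frac{m(1+\gamma m)(1-N)}{1-m}+2(N-m)\Big],
$$

and hence

$$
N'=-\delta z\big(\alpha+O(\delta+|\zeta|^2)\big),\qquad N-\zeta^2=\delta z\big(\alpha+O(\delta+|\zeta|^2)\big). \tag{4.5}
$$

The second measures amplification. At $N=0$, the coefficient of $b$ in $F$ is $-m+m(\gamma-1)(\vartheta-1)+m$. Thus, with bounded constants $c_j$ independent of $\xi$,

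$$
hF=\delta z\big(gb+c_1\chi+c_2\omega+c_3S+c_4Y+O(\delta+|\zeta|^2)|V|\big). \tag{4.6}
$$

It remains to express $D$ in these variables. Before the rescaling, and with coefficients at infinity, $\chi-\zeta b=(1-m_\infty)LX/(\lambda(1+\zeta))$. Therefore

$$
\widetilde D:=\lim_{\xi\to\infty}e^{-\zeta\int_0^\xi\Lambda}(\zeta b-\chi)
=\frac{(1-N_0)(1-m_\infty)}{(1+\zeta)(1-m_0)}\,e^{-\int_0^\infty[(m+\zeta)\Lambda-\nu]}\,\frac{D}{\lambda^2}. \tag{4.7}
$$

So $\widetilde D$ and $D$ have the same zeros. For bounded $\lambda$, the factor multiplying $D/\lambda^2$ is $(1-\zeta)(1+O(\delta))$.

## 5. Two identities at high frequency

For imaginary $\lambda$, the function $N$ is real. Set

$$
J=\operatorname{Re}(\chi\bar b),\qquad \Pi=|\chi|^2+N|b|^2,\qquad \|f\|^2=\int_0^\infty z|f|^2\,d\xi,\qquad I=\delta\|b\|^2 .
$$

The quantity $J$ is the acoustic energy flux, and $\Pi$ is the quantity appearing in the classical Rellich identity. The next lemma holds whether or not $N$ changes sign, which is why no turning-point analysis is needed.

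**Lemma 4.** *Consider a sequence of zeros of $D$ satisfying (3.1), with $\delta\to0$, $\lambda$ imaginary and $|\lambda|\to\infty$. Then the limit $J_\infty$ exists and is nonnegative, and*

$$
J_\infty-J_0=gI+o(I+\delta), \tag{5.1}
$$

$$
\Pi(\xi)=\alpha\delta\int_\xi^\infty z|b|^2+o(I+\delta+J_\infty)\quad\text{uniformly in }\xi\ge0. \tag{5.2}
$$

*Proof.* **Step 1: behavior at infinity.** In (2.6) we have $X_*\in\ker L$. The eigenvalues of $\mathbb A$ on this invariant subspace have nonpositive real part. So $V$ grows at most polynomially, and $\|V\|<\infty$. Moreover, up to exponentially decaying errors, $\chi=\zeta b$ and $b$ is a constant multiple of $e^{-\zeta\Lambda_\infty\xi}$.

If $\zeta\ge0$, then $|b|$ has a limit. Otherwise $\zeta\Lambda_\infty>0$, and $b\to0$. In both cases

$$
J_\infty\ge0,\qquad \Pi_\infty=2(\operatorname{Re}\zeta)J_\infty=o(1)J_\infty .
$$

**Step 2: the transported variables.** Since $\Lambda$ is imaginary and $z'\le-\frac34z$, integrating $(z|f|^2)'$ gives

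$$
\|f\|\le C\big(|f(0)|+\|f'+\Lambda f\|\big).
$$

Applied to (4.2), this yields

$$
\|\omega\|+\|S\|\le C+C\delta\|V\|,\qquad \|Y\|\le C\big(1+\|b\|+\|\chi\|+\|\omega\|+\|S\|\big).
$$

Hence $\|V\|\le C(1+\|b\|+\|\chi\|)$.

**Step 3: negligible terms.** Use (4.2) and $\bar\Lambda=-\Lambda$. For $f\in\{\omega,S,Y\}$,

$$
\Big(\frac{z\chi\bar b}{\Lambda}\Big)'=z\big(|\chi|^2-N|b|^2\big)+O\Big(\frac{z|V|^2}{|\lambda|}\Big),\qquad
\Big(\frac{zf\bar b}{\Lambda}\Big)'=z\big(f\bar\chi-f\bar b\big)+O\Big(\frac{z|V|^2}{|\lambda|}\Big).
$$

Integrate both over $[0,\infty)$. The boundary terms are $O(1/|\lambda|)$, and $\sup|N|\to0$.

Let $H=1+\|b\|^2$. The first identity and Step 2 give

$$
\|\chi\|^2=o(H),\qquad \|V\|^2\le CH. \tag{5.3}
$$

The second identity and the Cauchy–Schwarz inequality then give

$$
\int_0^\infty zf\bar b=o(H),\qquad f\in\{\omega,S,Y\}. \tag{5.4}
$$

**Step 4: the identities.** In $J'$ and $\Pi'$, all terms containing $\Lambda$ cancel:

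$$
J'=h\operatorname{Re}\big(F\bar b+(f_3-f_1)\bar\chi\big),
$$

$$
\Pi'=N'|b|^2+2h\operatorname{Re}\big(F\bar\chi+N(f_3-f_1)\bar b\big).
$$

Note that $\delta H=I+\delta$. Integrating the first equation and using (4.6), (5.3) and (5.4) gives (5.1). By (4.5) and (5.3), the $L^1$ norm of $\Pi'+\alpha\delta z|b|^2$ is $o(\delta H)$. With Step 1, this gives (5.2). ∎

## 6. Proof of Theorem A

By (4.4), $\alpha$ has the sign of $(2-\gamma)M^2-3$, and

$$
g-\alpha\,\frac{2-\varepsilon}{\varepsilon}=m_0(\gamma-1)(\theta-\theta_c). \tag{6.1}
$$

### 6.1. Stability

Suppose that (a), including its local uniformity, fails. Lemma 3 gives a sequence of imaginary zeros satisfying (3.1), with $\delta\to0$ and with $(\varepsilon,\theta)$ converging to the given parameters. In this subsection $\varepsilon,\alpha,g$ denote the limiting values.

If $\lambda$ were bounded along a subsequence, Lemma 1 would give $0=D/\lambda^2\to\varepsilon>0$. So $|\lambda|\to\infty$, and Lemma 4 applies.

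By (4.3), $J_0\to-\varepsilon(2-\varepsilon)$ and $\Pi_0\to\varepsilon^2$. Identity (5.1) becomes

$$
J_\infty+\varepsilon(2-\varepsilon)+o(1)=(g+o(1))I. \tag{6.2}
$$

Thus $I$ is bounded below by a positive constant, and $J_\infty\le CI$. Now (5.2) at $\xi=0$ gives $\varepsilon^2/I\to\alpha$, so $\alpha\ge0$. Dividing (6.2) by $I$ gives $g\ge\alpha(2-\varepsilon)/\varepsilon$.

By (6.1), we have shown that $(2-\gamma)M^2\ge3$ and $\theta\ge\theta_c$. This contradicts the hypothesis. ∎

### 6.2. Instability

Now $\alpha>0$ and $\varepsilon g/\alpha>2-\varepsilon$. Put $K=\pi^2/4$ and $\beta=(\alpha\delta/K)^{1/2}$, and choose $\eta$ so that $\kappa_\infty^2=m_\infty(1-m_\infty)/\beta^2$.

For complex $\sigma$ with $|\sigma-\frac14|\le\frac18$, define $s$ and $\lambda=(1-m_\infty)\Lambda_\infty$ by

$$
s=(1-m_\infty)\sigma,\qquad \Lambda_\infty=\frac i\beta\Big(1-\frac{\beta^2\sigma^2}{m_\infty}\Big)^{1/2}. \tag{6.3}
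$$

These satisfy the defining relation for $s^2$. We have $\zeta=\sigma/\Lambda_\infty=O(\beta)$ and $\operatorname{Re}\Lambda=O(\beta)$. For the moment we allow $\operatorname{Re}\lambda$ to have either sign.

**The reduced equation.** Let $\varphi=b/\Lambda_\infty$, $\ Z=(\varphi,\chi,\omega,S,Y)$, and $K_1=K(1+i\beta g/\alpha)$. Equations (2.2), (4.2), (4.5) and (4.6) give

$$
\begin{aligned}
\varphi'&=-\chi+O(\beta^2e^{-3\xi/4})|Z|,\\
\chi'&=-(\sigma^2-K_1e^{-\xi})\varphi+O(\beta^2e^{-3\xi/4})|Z| .
\end{aligned}\tag{6.4}
$$

By (4.3), $\varphi_0=-i\beta(2-\varepsilon)+O(\beta^2)$ and $\chi_0=-\varepsilon+O(\beta^2)$.

We claim that, uniformly in $\sigma$ and small $\beta$,

$$
|Z|\le Ce^{\xi\operatorname{Re}\sigma}. \tag{6.5}
$$

Both $\omega'+\Lambda\omega$ and $S'+\Lambda S$ are $O(\beta z)|Z|$. The last equation of (4.2) has the form

$$
Y'+\Lambda Y=c(\xi)\Lambda\varphi+O(|\chi|+|\omega|+|S|),
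$$

with $c$ and $c'$ bounded. So $\widetilde Y=Y-c\varphi$ satisfies

$$
\widetilde Y'+\Lambda\widetilde Y=O(|\varphi|+|\chi|+|\omega|+|S|)+O(\beta^2e^{-3\xi/4})|\widetilde Y| .
$$

Up to coefficients bounded by $Ce^{-3\xi/4}$, the system for $(\varphi,\chi,\omega,S,\widetilde Y)$ is therefore block triangular with bounded coupling. Its first block is constant, with distinct eigenvalues $\pm\sigma$. Its other diagonal entries are $-\Lambda$, and $|\operatorname{Re}\Lambda|\le\frac1{16}$ while $\operatorname{Re}\sigma\ge\frac18$. The propagator of this triangular system over a distance $\xi$ is $O(e^{\xi\operatorname{Re}\sigma})$. Gronwall's inequality proves (6.5).

**Comparison with an explicit solution.** Define

$$
\Phi(\sigma,K)=\sum_{n\ge0}\frac{(-K)^n}{n!\,(1+2\sigma)_n},\qquad j(\xi)=e^{-\sigma\xi}\Phi(\sigma,K_1e^{-\xi}),
$$

where $(\cdot)_n$ is the rising factorial. Then $j''=(\sigma^2-K_1e^{-\xi})j$.

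By (6.4) and (6.5), the Wronskian $\mathcal W=-j\chi-j'\varphi$ satisfies $\mathcal W'=O(\beta^2e^{-3\xi/4})$. Its limit

$$
\mathcal W_\infty=\lim_{\xi\to\infty} e^{-\sigma\xi}(\zeta b-\chi)
$$

is analytic in $\sigma$ and is a nonzero multiple of $\widetilde D$. Evaluating $\mathcal W$ at $\xi=0$ gives

$$
\mathcal W_\infty=\big(\varepsilon-i\beta(2-\varepsilon)\sigma\big)\Phi(\sigma,K)+i\beta K\Phi_K(\sigma,K)\Big(\frac{\varepsilon g}{\alpha}-2+\varepsilon\Big)+O(\beta^2). \tag{6.6}
$$

We have $\Phi(\frac14,K)=\sin(2\sqrt K)/(2\sqrt K)$. So $\Phi=0$ and $\Phi_K<0$ at $(\frac14,\frac{\pi^2}4)$. At that point, with $K_1$ replaced by $K$, integrate the identity $(jj_\sigma'-j'j_\sigma)'=2\sigma j^2$. This gives

$$
-K\Phi_K\Phi_\sigma=\tfrac12\int_0^\infty j^2>0,
$$

and hence $\Phi_\sigma>0$.

**The unstable zero.** Put $\sigma=\frac14+\beta w$. By (6.6), locally uniformly in $w$,

$$
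\mathcal W_\infty/\beta\ \longrightarrow\ \varepsilon\Phi_\sigma w+iK\Phi_K\Big(\frac{\varepsilon g}\alpha-2+\varepsilon\Big).
$$

The limit vanishes at $w=ic_*$ for some $c_*>0$. By Hurwitz's theorem, $\mathcal W_\infty$ has a zero $\sigma=\frac14+ic_*\beta+o(\beta)$.

At this zero, (6.3) gives $\operatorname{Re}s>0$ and $\operatorname{Re}\Lambda_\infty\sim c_*\beta^2/(4m_\infty)>0$. It is therefore an unstable zero of $D$. Since $\beta^2\asymp Q$, this proves (b). ∎

## 7. Proof of Theorems B and C

In this section $\varepsilon\to0$ and $\theta\to\theta_*$. By (2.1) and (4.4),

$$
m_0\to\frac{\gamma-1}{2\gamma},\qquad \alpha\to\frac d{2\gamma},\qquad g\to\frac{(\gamma-1)^2(\theta_*-1)}{2\gamma}. \tag{7.1}
$$

For fixed $Q$, we also have $\delta/(\gamma\varepsilon)\to(\gamma+1)Q/\gamma^2$.

### 7.1. Bounded frequencies

**Lemma 5.** *Suppose that $\delta>0$, $\operatorname{Re}\lambda\ge0$, $\lambda\neq0$, and that $\delta,\varepsilon,\zeta\to0$, $\ \theta\to\theta_*$, $\ \Lambda_\infty\to\Lambda_*\in\mathbb C$. Then*

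$$
\frac D{\lambda^2}=\varepsilon+2\zeta+\frac{\zeta^2}{m_0}-\frac\delta\gamma\big(G(\Lambda_*)+o(1)\big).
$$

*Proof.* First let $\Lambda_*\ne0$. From (4.2),

$$
\widetilde D=\zeta b_0-\chi_0+\int_0^\infty e^{-\zeta\int_0^\xi\Lambda}\Big[\Lambda(N-\zeta^2)b-hF+\zeta h(f_3-f_1)\Big]d\xi. \tag{7.2}
$$

By (4.3), (4.5) and (7.1),

$$
\zeta b_0-\chi_0=(1-\zeta)\Big(\varepsilon+2\zeta+\frac{\zeta^2}{m_0}\Big)+\delta\Big(\frac{2-\gamma}\gamma-\frac\gamma{\Lambda_*}+o(1)\Big). \tag{7.3}
$$

The solution $V$ is bounded by $Ce^{\xi/4}$. It converges locally uniformly to the solution with $\delta=\varepsilon=\zeta=0$. By (2.4) and (4.2), that solution is

$$
b=2,\qquad\chi=0,\qquad\omega=-\frac{2e^{-\Lambda_*\xi}}{\gamma+1},\qquad S=\frac{2(\gamma-1)e^{-\Lambda_*\xi}}{\gamma+1},\qquad Y=\frac{2y}{\gamma+1},
$$

where

$$
y'+\Lambda_*y=-(1+\Theta)(\gamma-1+e^{-\Lambda_*\xi}),\qquad y(0)=-\gamma^2/\Lambda_* .
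$$

For this solution,

$$
\gamma F=-(\gamma-1)(1+e^{-\Lambda_*\xi})+(2-\gamma+\Theta)(\gamma-1+e^{-\Lambda_*\xi})+y .
$$

With $w=1/(1+\Lambda_*)$, the equation for $y$ gives

$$
\int_0^\infty e^{-\xi}y\,d\xi=-w\Big[\frac{\gamma^2}{\Lambda_*}+(1+\Theta)(\gamma-1+w)\Big].
$$

Using $w/\Lambda_*=1/\Lambda_*-w$, we obtain

$$
\gamma\int_0^\infty e^{-\xi}F\,d\xi=2-\gamma-\frac{\gamma^2}{\Lambda_*}+(d+\gamma\Theta)(1-w)-(1+\Theta)(1-w)^2 .
$$

By dominated convergence, the integral in (7.2), divided by $\delta$, tends to $d\Lambda_*/\gamma-\int_0^\infty e^{-\xi}F$. Adding (7.3), the total coefficient of $\delta$ is $-G(\Lambda_*)/\gamma+o(1)$. Formula (4.7) now gives the claim.

Next let $\Lambda_*=0$. On each complex line used in the proof of Lemma 1, $\zeta$ is constant. On that line, $(D-D^{\rm sh})/(\delta\lambda^2)$ is analytic in a disc $|\lambda|\le r_1$, with $r_1$ small and fixed. The computation above applies unchanged to complex $\lambda$ on the circle $|\lambda|=r_1$, and gives uniform convergence there to $-G/\gamma$. The maximum principle extends this convergence to the disc. ∎

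### 7.2. The function $G$

With $\mu=\ell^2/(1+\ell^2)\in[0,1)$, we have

$$
\operatorname{Re}G(i\ell)=\big(1+d+(\gamma+1)\Theta\big)\mu-2(1+\Theta)\mu^2,
$$

$$
\operatorname{Im}G(i\ell)=\ell\big[(1-\mu)\big(d+\gamma\Theta-2(1+\Theta)\mu\big)-d\big].
$$

Let

$$
G_\infty:=\lim_{\ell\to\infty}\operatorname{Re}G(i\ell)=d-1+(\gamma-1)\Theta .
$$

**If $\theta_*=0$,** then $\operatorname{Re}G=\mu(1+d-2\mu)$ and $\operatorname{Im}G=-\ell\mu(2+d-2\mu)$. So $\operatorname{Re}G>0$ implies $\operatorname{Im}G<0$. Since $d\le\frac14$,

$$
\Gamma=\tfrac18\max(1+d,0)^2,\qquad G_\infty<0 .
$$

As $1+d=3\gamma-1-\gamma^2$, Theorem B follows from Theorem C.

**If $\gamma<2$,** the bracket in $\operatorname{Im}G$ is a convex quadratic in $\mu$. It is nonnegative at $\mu=0$ and negative at $\mu=1$. So there is $\mu_0\in[0,1)$ such that it is positive on $(0,\mu_0)$ and negative on $(\mu_0,1)$. In particular, $\Gamma\ge G_\infty$.

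In both cases, if $\Gamma>0$, then

$$
\Gamma=\sup\{\operatorname{Re}G(i\ell):\ \ell>0,\ \operatorname{Im}G(i\ell)<0\}. \tag{7.4}
$$

### 7.3. Stability

Suppose the stability assertion of Theorem C fails. Lemma 3 gives a sequence of imaginary zeros satisfying (3.1). Since $\delta$ has only been decreased, along a subsequence

$$
\frac{\delta}{\gamma\varepsilon}\to q_*\in[0,\infty),\qquad q_*\Gamma<1 . \tag{7.5}
$$

We pass to further subsequences as needed.

**Bounded $\lambda$.** Let $\Lambda_\infty\to i\ell$, with $\ell\ge0$. Lemma 5 gives

$$
2\zeta/\varepsilon\to q_*G(i\ell)-1 .
$$

By (3.1), $\operatorname{Re}\zeta\ge0$ and $\operatorname{Im}\zeta\le0$. Hence $q_*\operatorname{Re}G(i\ell)\ge1$ and $\operatorname{Im}G(i\ell)\le0$. This contradicts (7.5).

**Unbounded $\lambda$.** Let $|\lambda|\to\infty$. By (4.3) and $\delta=O(\varepsilon)$,

$$
-J_0=(2+o(1))\varepsilon+\Big(\frac4{\gamma-1}+o(1)\Big)N_0,\qquad \Pi_0=(4+o(1))N_0+o(\varepsilon).
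$$

Identity (5.2) at $\xi=0$ gives $4N_0=\alpha I+o(I+\varepsilon+J_\infty)$. Insert this in (5.1). Since $g-\alpha/(\gamma-1)\to G_\infty/(2\gamma)$, we find

$$
J_\infty+2\varepsilon=\frac{G_\infty}{2\gamma}I+o(I+\varepsilon+J_\infty).
$$

It follows that $J_\infty+\varepsilon\le CI$, so all the errors are $o(I)$:

$$
4N_0=(\alpha+o(1))I,\qquad 0<J_\infty+2\varepsilon=\Big(\frac{G_\infty}{2\gamma}+o(1)\Big)I. \tag{7.6}
$$

In particular $G_\infty\ge0$, which is a contradiction if $\theta_*=0$.

There remains the case $\gamma<2$, in which $\alpha$ has a positive limit. Since $\zeta^2$ is real, there are two possibilities.

*(i) $\limsup\zeta^2/\delta\le0$.* By (4.5), $N_0\le(\alpha+o(1))\delta$. The first relation in (7.6) gives $I\le(4+o(1))\delta$. The second then gives $1\le q_*G_\infty\le q_*\Gamma$, contradicting (7.5).

*(ii) $\zeta^2\ge c\delta$ along a subsequence, for some $c>0$.* By (4.5), $N\ge c\delta$ everywhere, so $\delta|b|^2\le C\Pi$. Identity (5.2) gives

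$$
\Pi(\xi)\le o(I)+C\int_\xi^\infty z\,\Pi .
$$

The function $\Pi$ is bounded, so Gronwall's inequality from infinity gives $\sup\Pi=o(I)$. Then $I\le C\int_0^\infty z\Pi=o(I)$, which is impossible because $I>0$.

This proves stability.

### 7.4. Instability

Let $q_*=(\gamma+1)Q/\gamma^2$, and suppose $q_*\Gamma>1$. By (7.4), there is $\ell>0$ such that

$$
w_*=\tfrac12\big(q_*G(i\ell)-1\big)
$$

lies in the open fourth quadrant. Choose $\eta$ so that $\kappa_\infty^2=m_\infty(1-m_\infty)\ell^2$.

For $w$ in a closed disc centered at $w_*$ and contained in that quadrant, set

$$
\zeta=\varepsilon w,\qquad \lambda=i\ell(1-m_\infty)\big(1-\zeta^2/m_\infty\big)^{-1/2},\qquad s=\lambda\zeta .
$$

These satisfy the defining relation for $s^2$. Since $\operatorname{Im}\zeta^2<0$, we have $\operatorname{Re}\lambda>0$. For small $\varepsilon$ we also have $\operatorname{Re}s>0$, so $s$ is on the correct branch.

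By Lemma 5, the analytic functions $w\mapsto D/(\varepsilon\lambda^2)$ converge uniformly on the disc to $2(w-w_*)$. By Hurwitz's theorem, they have a zero for all small $\varepsilon$ and all $\theta$ near $\theta_*$. This is an unstable mode, with $|\eta|\asymp1$ and $\operatorname{Re}\lambda\asymp M^{-4}$. Theorems B and C are proved. ∎
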